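\documentclass{amsart}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The square-plane conjecture]
{Difference sets of transversals and the\\ square-plane conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B30, 11P70; Secondary 20K01, 52C22}

\begin{abstract}
We prove the conjecture of Barcau, Pa\c{s}ol, and \c{T}urca\c{s} that every set
$T$ of coset representatives for $pG$ in $G=(\Z/p^2\Z)^2$ satisfies
$|T-T|\ge(2p-1)^2$. For primes $p\ne3$, equality holds only when $T$ is a
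two-dimensional arithmetic progression. We also show that the analogous bound
$(2p-1)^d$ in rank $d$ is asymptotically correct as $p\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic in base $p$ begins with a choice of digits, that is, of coset
representatives for $p\Z$ in $\Z$, and carries occur because no such choice is
closed under addition. The same thing happens whenever an extension of abelian
groups fails to split. If $T$ is a \emph{transversal} for a subgroup $H$ of a
finite abelian group $G$ (a set containing one element of each coset), then
$|T-T|\ge|T|$, with equality only when $T$ is a coset of a complement to $H$.
Barcau, Pa\c{s}ol, and \c{T}urca\c{s} \cite{BPT} call
\[
\delta(G,H)=\min_T|T-T|
\]
the \emph{transversal difference number}. In this paper, we prove their
conjecture on its value in rank two, identify the optimal transversals, and
give asymptotically sharp bounds in higher rank.

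Rank one is well understood. For $G=\Z/p^2\Z$ and $H=pG$, Alon \cite{A} and
Diaconis, Shao, and Soundararajan \cite{DSS} found the digits for which carries
are least frequent, and digit sets with few distinct carries are studied in
\cite{DSS,MR}. The authors of \cite{BPT} were led to difference sets by
homomorphic encryption, where $T-T$ indexes the Galois automorphisms that can
occur in a Chinese remainder transform. They proved that
\begin{equation}\label{eq:general}
\delta(G,H)\ge 2|G/H|-m(G,H),
\end{equation}
where $m(G,H)$ is the largest order of a subgroup meeting $H$ trivially, and
that equality holds whenever $G/H$ is cyclic.

The basic case left open by their results is the \emph{square plane}
$G=(\Z/p^2\Z)^2$, $H=pG$, with $p$ an odd prime. The usual digits
$\{0,\dots,p-1\}^2$ have $(2p-1)^2$ differences, and it is conjectured in
\cite{BPT} that
\[
\delta(G,H)=(2p-1)^2.
\]
That paper establishes the lower bound $3p^2-p-1$, which to our knowledge is the
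best previously known. It also supports the conjecture with computations for
small primes and with results on random and polynomial transversals.

The leading term $4p^2$ is what the Brunn--Minkowski inequality would suggest
if $T$ were a region in the plane. However, $T$ is an arbitrary transversal in
a finite group, and an estimate for the leading term would not suffice in any
case. Hexagonal transversals also have $4p^2-O(p)$ differences, so the
conjecture depends on the boundary term.

We prove the conjecture for every prime (Theorem~\ref{theorem:main}) by
counting the cosets of $H$ that contain at most three elements of $T-T$. Apart
from some cases that can be handled directly, these elements form right
triangles with respect to a single pair of axes. An area computation then shows
that the horizontal distance between two such cosets determines the row in
which they lie, which leaves room for at most $4p-6$ of them.

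In rank $d$ we use a different method, based on initial monomials in the
modular group algebra. It does not give the exact minimum. It shows that
$\delta=(2p)^d-O(p^{d-1})$ for fixed $d$, and that $\delta^{1/d}$ is asymptotic
to $2p$ uniformly in $d$ (Theorem~\ref{theorem:higher}). By comparison,
\eqref{eq:general} gives $2p^d-1$.

\section{Transversals and their fibers}\label{section:fibers}

Let $p$ be a prime, and let $G=G_d=(\Z/p^2\Z)^d$, $H=pG$, and $V=G/H$. Both $V$
and $H$ are $d$-dimensional vector spaces over $\F_p$, and multiplication by
$p$ induces an isomorphism $\iota\colon V\to H$. By a transversal in $G_d$ we
always mean one for $H$.

A transversal $T$ is the image of a section $s\colon V\to G$. For $a\in V$, set
\[
s_a(x)=s(x+a)-s(x)
\qquad\text{and}\qquad
W_a=\{s_a(x):x\in V\}.
\]
As in \cite{BPT}, we view $T-T$ as the disjoint union of the \emph{fibers}
$W_a$. Each fiber lies in a single coset of $H$, with $W_0=\{0\}$ and
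$W_{-a}=-W_a$.

We will use two identities repeatedly. First, the values of $s_a$ along a coset
of $\langle a\rangle$ telescope to zero. Since $pw=\iota(a)$ for $w\in W_a$, it
follows that
\begin{equation}\label{eq:telescope}
\sum_{j=0}^{p-1}\big(s_a(x+ja)-w\big)=-\iota(a)
\qquad\text{for all $x\in V$ and $w\in W_a$.}
\end{equation}
This is the same telescoping sum as in Minton's proof of
\cite[Lemma~4.4]{CKRS}. In particular, $s_a$ is not constant when $a\ne0$.
Second, differences in two directions commute:
\begin{equation}\label{eq:mixed}
s_a(x+b)-s_a(x)=s_b(x+a)-s_b(x).
\end{equation}

These identities suffice in rank one. The following lemma is standard (its
first assertion is a special case of an estimate in \cite{BPT}), but the proof
is short.

\begin{lemma}\label{lemma:rankone}
If $X$ and $Y$ are transversals in $G_1$, then $|X-Y|\ge2p-1$. If
$|X-X|=2p-1$, then $X$ is an arithmetic progression whose difference generates
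$G_1$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be the sections for $X$ and $Y$. The part of $X-Y$ lying over
$a\in V$ is the image of $x\mapsto s(x+a)-s'(x)$. If this function were
constant for two values $a\ne b$, then $s_{a-b}$ would be constant. Thus at
least $p-1$ of the parts have two or more elements.

If $|X-X|=2p-1$, then $|W_a|=2$ for all $a\ne0$. For nonzero $a$ and $b$, the
left side of \eqref{eq:mixed} is nonzero for some $x$. Hence the two elements
of $W_a$ differ by the same amount $\pm h$ for every $a\ne0$. Choose $a$ with
$\iota(a)=-h$, and write $W_a=\{w,w+h\}$. By \eqref{eq:telescope}, $s_a$ takes
the value $w+h$ exactly once. Therefore $X$ is a progression with difference
$w$, and $w\notin H$.
\end{proof}

From now until Section~\ref{section:higher}, we take $d=2$.

\begin{definition}
For $a\ne0$, the fiber $W_a$ is \emph{collinear} if it lies in a translate of a
one-dimensional subspace of $H$. It is a \emph{triangle} if it has three
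elements and is not collinear. The \emph{edges} of a triangle are the three
pairs $\pm(w-w')$ with $w$ and $w'$ distinct elements of it.
\end{definition}

\begin{lemma}\label{lemma:counts}
Let $a\ne0$.
\begin{enumerate}
\item If $W_a$ is collinear and $w\in W_a$, then $W_a\subseteq\langle w\rangle$.
\item If $W_a=\{w_0,w_1,w_2\}$ is a triangle, then there are positive integers
$n_0,n_1,n_2$ with sum $p$ such that $s_a$ takes the value $w_i$ exactly $n_i$
times on every coset of $\langle a\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W_a\subseteq w+L$ with $L$ one-dimensional, then \eqref{eq:telescope} shows
that $L$ is spanned by $\iota(a)=pw$. This proves the first assertion.

For the second, let $n_0,n_1,n_2$ be the multiplicities on one coset. Then
\[
n_1(w_1-w_0)+n_2(w_2-w_0)=-\iota(a).
\]
Because $w_1-w_0$ and $w_2-w_0$ form a basis of $H$, this equation determines
all three multiplicities modulo $p$. None of them equals $p$, since
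$\iota(a)\ne0$. They are therefore independent of the coset, and they are
positive because each $w_i$ occurs somewhere.
\end{proof}

A \emph{box} is a set of the form $\{g_0+ig_1+jg_2:0\le i,j<p\}$, where $g_1$
and $g_2$ generate $G_2$. We can now state our main result, which will be
proved in Section~\ref{section:structure}.

\begin{theorem}\label{theorem:main}
For every prime $p$, every transversal $T$ in $(\Z/p^2\Z)^2$ satisfies
\[
|T-T|\ge(2p-1)^2.
\]
Equality holds for boxes, and if $p\ne3$, then it holds only for boxes.
\end{theorem}

\section{Examples}

\subsection{Boxes}

A box is a transversal, and its difference set consists of the $(2p-1)^2$
distinct elements $ig_1+jg_2$ with $|i|,|j|<p$. The $2p-2$ nonzero points on
the two coordinate axes of $V$ have fibers of size two, and all the other
nonzero points have fibers of size four. It is useful to write
\begin{equation}\label{eq:deficit}
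(2p-1)^2=1+4(p^2-1)-(4p-4).
\end{equation}
In other words, a box saves $4p-4$ differences compared with having four in
every nonzero fiber. Theorem~\ref{theorem:main} says that no transversal saves
more.

\subsection{Hexagons}

Let $p\ge5$, let $\Lambda=\{x\in\Z^3:x_1+x_2+x_3=0\}$ be the hexagonal lattice,
and identify $G_2$ with $\Lambda/p^2\Lambda$. The Voronoi cell $P$ of
$p\Lambda$ is the hexagon defined by $|x_i-x_j|\le p$. Translating it slightly
gives the transversal
\[
T=\{x\in\Lambda:-p\le x_i-x_j<p\text{ for all $i<j$}\}.
\]
The set $T-T$ lies in the interior of $2P$, which is the Voronoi cell of
$2p\Lambda$. Hence every fiber has at most four elements, and at most three if
the corresponding coset of $p\Lambda$ meets the boundary of $2P$.

For $0<|j|\le p/3$, the point $j(1,1,-2)+p(1,-1,0)$ lies on that boundary.
Permuting the coordinates yields $6\lfloor p/3\rfloor$ such cosets, so $T$
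saves at least $6\lfloor p/3\rfloor$ differences. Thus, transversals that look
nothing like boxes can come within $O(p)$ of the minimum.

\section{Structure theory in rank two}\label{section:structure}

\subsection{Collinear fibers}

A single collinear fiber is enough to reduce the problem to rank one.

\begin{proposition}\label{prop:collinear}
If $W_a$ is collinear for some $a\ne0$, then $|T-T|\ge(2p-1)^2$, with equality
only if $T$ is a box.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:counts}, $W_a$ lies in a cyclic group $C$ of order $p^2$
whose image in $V$ is $\langle a\rangle$. Thus $s$ maps each coset of
$\langle a\rangle$ into a coset of $C$. In this way $T$ splits into $p$ slices
$T_0,\dots,T_{p-1}$, each a translate of a transversal for $pC$ in $C$. The
slices map to the $p$ points of a transversal $\overline T$ in $G/C\cong G_1$.

By Lemma~\ref{lemma:rankone}, $\overline T-\overline T$ has at least $2p-1$
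elements. Above each of them lies some set $T_i-T_j$, which also has at least
$2p-1$ elements. This proves the inequality.

If equality holds, then $\overline T$ is a progression, and we number the
slices in its order. Furthermore, $T_i-T_j$ has exactly $2p-1$ elements and
depends only on $i-j$. In particular, each $T_j$ is a progression, and they all
have the same difference set $S=\{kg_1:|k|<p\}$, with $g_1$ a generator of $C$.

The set $S$ determines $g_1$ up to sign. Indeed, for odd $p$ the only
$g\in C$ with $|(S+g)\setminus S|=1$ are $\pm g_1$, while for $p=2$ there are
no other generators. Hence $T_j=t_j+\{ig_1:0\le i<p\}$ for some $t_j$. Finally,
$T_{j+1}-T_j=t_{j+1}-t_j+S$ is independent of $j$, and $S$ has no nonzero
periods because $|S|$ is prime to $p$. It follows that $t_{j+1}-t_j$ is
independent of $j$, so $T$ is a box.
\end{proof}

In the absence of collinear fibers, all the savings come from triangles. Let
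\[
\Sigma=\{a\in V\setminus\{0\}:\text{$W_a$ is a triangle}\}.
\]

\begin{proposition}\label{prop:triangles}
If $p\ge5$, then $|\Sigma|\le4p-6$.
\end{proposition}

If $\Sigma$ is covered by three lines through the origin, then
$|\Sigma|\le3p-3\le4p-6$. In the next two subsections we therefore assume that
$p\ge5$ and that \emph{$\Sigma$ is not covered by three lines through the
origin}.

\subsection{The edges of the triangles}

Our first step is to show that all the triangles have nearly the same shape.

\begin{lemma}\label{lemma:twoedges}
For all $a,b\in\Sigma$, the triangles $W_a$ and $W_b$ have at least two edges
in common.
\end{lemma}

\begin{proof}
Each nonzero value of \eqref{eq:mixed} is a common edge. Suppose, for a
contradiction, that all these values lie in a one-dimensional subspace $L$ of
$H$. Then $a$ and $b$ are linearly independent. Otherwise $s_a$ would be
constant modulo $L$ on each coset of $\langle a\rangle$, whereas it takes all
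three of its values there by Lemma~\ref{lemma:counts}.

Because the mixed difference vanishes modulo $L$, there are functions
$f,g\colon\F_p\to G/L$ such that
\[
s(xa+yb)\equiv f(x)+g(y)\pmod L.
\]
Write $f_i(x)=f(x+i)-f(x)$, and define $g_j$ similarly. The function $f_1$ is
not constant, since $W_a$ is not collinear. For $i\ne0$ it is a sum of
translates of $f_i$, and the same reasoning applies to $g$. Thus
\begin{equation}\label{eq:nonconstant}
\text{$f_i$ and $g_i$ are nonconstant for every $i\ne0$.}
\end{equation}

Now let $c=ia+jb\in\Sigma$, with $i,j\ne0$. The images of $f_i$ and $g_j$ lie
in cosets of $H/L\cong\Z/p\Z$, and their sumset is the image of $W_c$ in $G/L$,
which has at most three elements. By the Cauchy--Davenport theorem, each image
has exactly two elements, and the two pairs must have the same difference up to
sign. Hence there are a nonzero $\eta\in H/L$ and surjective functions
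$u,v\colon\F_p\to\{\pm1\}$ such that $f_i-u\eta$ and $g_j-v\eta$ are constant.

The image of $W_c$ then has exactly three elements, so $s_c(xa+yb)$ depends
only on $u(x)+v(y)$. Let $w_+$, $w_0$, and $w_-$ be its values when this sum is
$2$, $0$, and $-2$. Define elements of $H$ by $k=(w_+-w_-)/4$ and
$l=(w_++w_--2w_0)/4$. Then
\begin{equation}\label{eq:bilinear}
s_c(xa+yb)=w_0+l+\big(u(x)+v(y)\big)k+u(x)v(y)\,l,
\end{equation}
and $l\ne0$ because $W_c$ is not collinear.

Let $c'=i'a+j'b$ be another element of $\Sigma$ with $i',j'\ne0$, and define
$\eta',u',v',k',l'$ in the same way. We will show that $c'=\pm c$. Set
\[
u_+(x)=u(x+i'),\quad v_+(y)=v(y+j'),\quad
u'_+(x)=u'(x+i),\quad v'_+(y)=v'(y+j).
\]
The analogues of \eqref{eq:mixed} for $f$ and $g$ say that
$(u_+-u)\eta=(u'_+-u')\eta'$ and $(v_+-v)\eta=(v'_+-v')\eta'$. Since $u$ is not
constant, $\eta'=\pm\eta$. After negating $\eta'$, $u'$, $v'$, and $k'$ if
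necessary, we have $\eta'=\eta$ and
\begin{equation}\label{eq:jumps}
u_+-u=u'_+-u',\qquad v_+-v=v'_+-v'.
\end{equation}
These are equalities of integers, because $0$ and $\pm2$ are distinct modulo
$p$. Substituting \eqref{eq:bilinear} into \eqref{eq:mixed} for the pair
$c,c'$ gives
\begin{equation}\label{eq:compare}
(u_+-u+v_+-v)(k-k')+(u_+v_+-uv)\,l=(u'_+v'_+-u'v')\,l'
\end{equation}
at every point $(x,y)$.

Choose $x$ with $u(x)=-1$ and $u_+(x)=1$. By \eqref{eq:jumps}, also $u'(x)=-1$
and $u'_+(x)=1$. If we choose $y$ in the same way, then \eqref{eq:compare}
becomes $4(k-k')=0$, so $k=k'$. Keeping $x$ fixed and letting $y$ vary, we
obtain
\[
(v_++v)\,l=(v'_++v')\,l'.
\]
Signs cannot alternate around a cycle of odd length, so $v_+(y)=v(y)$ for some
$y$. Thus $l'=\sigma l$ with $\sigma=\pm1$, and $v_++v=\sigma(v'_++v')$
everywhere. Interchanging the roles of $x$ and $y$ gives
$u_++u=\sigma(u'_++u')$.

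We combine these equations with \eqref{eq:jumps}. If $\sigma=1$, then $u=u'$
and $v=v'$, so $f_{i-i'}$ and $g_{j-j'}$ are constant. If $\sigma=-1$, then
$u_+=-u'$ and $v_+=-v'$, so $f_{i+i'}$ and $g_{j+j'}$ are constant. In either
case \eqref{eq:nonconstant} yields $c'=\pm c$. Hence $\Sigma$ is covered by
$\langle a\rangle$, $\langle b\rangle$, and at most one more line, contrary to
our assumption.
\end{proof}

\begin{corollary}\label{cor:axes}
There is a basis $h_1,h_2$ of $H$ such that $\pm h_1$ and $\pm h_2$ are edges
of $W_a$ for every $a\in\Sigma$.
\end{corollary}

\begin{proof}
This is clear if all the triangles have the same edges. Otherwise, two of them
share exactly two edges $\pm h_1$ and $\pm h_2$, and their remaining edges are
$\pm(h_1+h_2)$ and $\pm(h_1-h_2)$. By Lemma~\ref{lemma:twoedges}, a triangle
without the edge $\pm h_1$ would have edges $\pm h_2$, $\pm(h_1+h_2)$, and
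$\pm(h_1-h_2)$. But the last two force the third to be $\pm2h_1$ or $\pm2h_2$,
and neither equals $\pm h_2$ when $p\ge5$. The same argument applies with $h_1$
and $h_2$ interchanged.
\end{proof}

\subsection{Counting the triangles}

We identify $V$ with $\F_p^2$ so that $\iota(a_1,a_2)=a_1h_1+a_2h_2$. Call
$a\in\Sigma$ \emph{upward} if
\[
W_a=\{w_a,\ w_a-h_2,\ w_a-h_2-\eps_ah_1\}
\]
for some $w_a\in G$ and $\eps_a=\pm1$. By Corollary~\ref{cor:axes}, exactly one
of $a$ and $-a$ is upward.

For upward $a$, define the \emph{carry} $c_a\colon V\to\Z^2$ by
\[
s_a(x)=w_a-c_a(x)_1h_1-c_a(x)_2h_2,
\qquad
c_a(x)\in\{(0,0),(0,1),(\eps_a,1)\}.
\]
By Lemma~\ref{lemma:counts}, the sum of $c_a$ over a coset of
$\langle a\rangle$ is a vector $\alpha_a=(\xi_a,m_a)\in\Z^2$ that does not
depend on the coset, and
\[
0<|\xi_a|<m_a<p.
\]
By \eqref{eq:telescope}, $\alpha_a$ reduces to $a$ modulo $p$. We call $m_a$
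the \emph{row} of $a$.

A \emph{horizontal pair} is a pair $(a,b)$ of upward elements in the same row
$m$, with \emph{width} $t=\xi_b-\xi_a>0$. Note that $t<2p$, and that $t\ne p$
because $a\ne b$. To such a pair we attach the function
$z=(z_1,z_2)\colon V\to\Z^2$ given by
\[
z(x)=c_b(x-a)-c_a(x-a).
\]
It satisfies
\begin{equation}\label{eq:z}
s_{b-a}(x)=w_b-w_a-z_1(x)h_1-z_2(x)h_2
\qquad\text{and}\qquad
\sum_{x\in V}z(x)=(pt,0).
\end{equation}
The key fact is that the row can be recovered from $z$.

\begin{lemma}\label{lemma:area}
For a horizontal pair of width $t$ in row $m$,
\[
\sum_{x:\,z_2(x)\ne0}z_1(x)=(p-m)t.
\]
\end{lemma}

\begin{proof}
We use the carries to map a grid into the plane, and we compute its signed area
in two ways. By \eqref{eq:mixed},
\begin{equation}\label{eq:closed}
c_a(x+b)-c_a(x)=c_b(x+a)-c_b(x)
\end{equation}
modulo $p$. Both sides have entries in $\{0,\pm1\}$, so \eqref{eq:closed} holds
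in $\Z^2$. Hence there is a function $F\colon\Z^2\to\Z^2$ with
\[
F(i+1,j)-F(i,j)=c_a(ia+jb),\qquad F(i,j+1)-F(i,j)=c_b(ia+jb).
\]
The function $F(i,j)-(i\alpha_a+j\alpha_b)/p$ has period $p$ in each variable.
Since $a$ and $b$ form a basis of $V$, it defines a function
$\tau\colon V\to\R^2$ such that
\[
c_a(x)=\frac{\alpha_a}{p}+\tau(x+a)-\tau(x),\qquad
c_b(x)=\frac{\alpha_b}{p}+\tau(x+b)-\tau(x).
\]

Write $u\wedge v=u_1v_2-u_2v_1$, and let $K(e)=\sum_x\tau(x)\wedge\tau(x+e)$
for $e\in V$, so that $K(-e)=-K(e)$. Expanding, we find that
\begin{align*}
\sum_xc_a(x)\wedge c_b(x)
&=\alpha_a\wedge\alpha_b+\big(K(b-a)+K(a)-K(b)\big),\\
\sum_xc_a(x+b)\wedge c_b(x+a)
&=\alpha_a\wedge\alpha_b-\big(K(b-a)+K(a)-K(b)\big).
\end{align*}
The average of these two sums is therefore $\alpha_a\wedge\alpha_b=-mt$.

On the other hand, let $u$ be any value of $c_a$ and $v$ any value of $c_b$. If
$u_2\ne v_2$, then one of them is zero and $u\wedge v=0$. If $u_2=v_2$, then
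either both are zero or $u_2=v_2=1$, and in both cases $u\wedge v=u_1-v_1$. In
each of the two sums above, the term indexed by $x$ has $v-u=z(x+a)$, by
\eqref{eq:closed}. Thus both sums equal $-\sum_{z_2(x)=0}z_1(x)$, and
\[
\sum_{x:\,z_2(x)=0}z_1(x)=mt.
\]
Subtracting this from $\sum_xz_1(x)=pt$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:rows}
Two horizontal pairs whose widths are congruent modulo $p$ lie in the same row.
\end{corollary}

\begin{proof}
Let the pairs have data $m,t,z$ and $m',t',z'$, where we may assume that $t'=t$
or $t'=t+p$. The element $b-a\in V$ is the same for both, so $z'-z$ is constant
modulo $p$ by \eqref{eq:z}. Each coordinate of $z$ or $z'$ takes its values
among three consecutive integers, and hence each coordinate of $z'-z$ takes its
values among five consecutive integers. Because $p\ge5$, the function $z'-z$ is
constant, and summing over $V$ shows that
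\[
z'-z=\big((t'-t)/p,\,0\big).
\]

If $t'=t$, then $z'=z$, and Lemma~\ref{lemma:area} gives $m'=m$. Suppose
instead that $t'=t+p$. Wherever $z_2=z_2'$ is nonzero, one of the two carries
defining $z'$ vanishes, so $z_1'\le1$ and $z_1\le0$. This contradicts
Lemma~\ref{lemma:area}, since $(p-m)t>0$.
\end{proof}

We finish with the familiar counting argument for subsets of a grid that
contain no parallelogram. Suppose a row contains $n\ge1$ upward elements.
Pairing the one with least $\xi_a$ with each of the others gives $n-1$
horizontal pairs, whose widths are distinct and nonzero modulo $p$. By
Corollary~\ref{cor:rows}, different rows use different residues, so the numbers
$n-1$ add up to at most $p-1$. There are at most $p-2$ rows, because
$2\le m_a\le p-1$. Thus there are at most $2p-3$ upward elements, and
$|\Sigma|\le4p-6$. This completes the proof of
Proposition~\ref{prop:triangles}.

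\subsection{Transversal difference numbers}

We can now combine the two cases.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{prop:collinear}, we may assume that no fiber is collinear.
Then every nonzero $a\notin\Sigma$ has $|W_a|\ge4$, and
\[
|T-T|\ge1+4(p^2-1)-|\Sigma|.
\]
By \eqref{eq:deficit}, it suffices to show that $|\Sigma|\le4p-4$, with strict
inequality for $p\ne3$. For $p\ge5$ this follows from
Proposition~\ref{prop:triangles}. For $p=2$ and $p=3$ it follows from
$|\Sigma|\le p^2-1$.
\end{proof}

The theorem determines $\delta(G,H)$ for every extension of $(\Z/p\Z)^2$.

\begin{corollary}
Let $H$ be a subgroup of any finite abelian group $G$, with
$G/H\cong(\Z/p\Z)^2$. Let $r$ be the rank of the linear map
$\iota\colon G/H\to H/pH$ induced by multiplication by $p$. Then
\[
\delta(G,H)=(2p-1)^rp^{2-r}.
\]
\end{corollary}

\begin{proof}
The kernel of $\iota$ consists of the cosets that contain an element killed by
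$p$. Extend a basis of the kernel to a basis of $G/H$, and lift it to
$g_1,g_2\in G$, using elements of order $p$ for the kernel. The transversal
$\{ig_1+jg_2:0\le i,j<p\}$ gives the upper bound.

A subgroup meeting $H$ trivially embeds in the kernel of $\iota$, so
$m(G,H)\le p^{2-r}$. For $r\le1$ the lower bound thus follows from
\eqref{eq:general}. For $r=2$, let $N/pH$ be a complement to the image of
$\iota$ in $H/pH$. Then $G/N\cong(\Z/p^2\Z)^2$ and $H/N=p(G/N)$. Reducing a
transversal modulo $N$ cannot increase the number of differences, so
Theorem~\ref{theorem:main} applies.
\end{proof}

\section{Lower bounds in higher rank}\label{section:higher}

In this section $d$ is arbitrary, and we allow two different transversals.
Taking $B=-A$ in the following theorem gives lower bounds for
$\delta(G_d,pG_d)$, which is at most $(2p-1)^d$.

\begin{theorem}\label{theorem:higher}
There are constants $C_d$, depending only on $d$, and an absolute constant $C$
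such that all transversals $A$ and $B$ in $(\Z/p^2\Z)^d$ satisfy
\begin{align}
|A+B|&\ge(2p)^d-C_d\,p^{d-1},\label{eq:fixed}\\
|A+B|^{1/d}&\ge\Big(2-\frac{C}{\log p}\Big)p.\label{eq:uniform}
\end{align}
\end{theorem}

For complete residue systems modulo $2$ in $\Z^d$, exponential growth of the
doubling constant with $d$ follows from an entropy inequality of Green,
Manners, and Tao \cite{GMT}. The point of \eqref{eq:uniform} is that the base
of the exponential is asymptotically best possible.

\subsection{Initial monomials}

We transfer the problem to $\N^d$, where $\N=\{0,1,2,\dots\}$, by replacing a
vector space with its set of initial exponents. This device is standard in the
theory of Newton--Okounkov bodies \cite{KK}.

Let $X_1,\dots,X_d$ be the standard generators of $G_d$, written
multiplicatively, and put $x_i=X_i-1$. Then
\[
\F_p[G_d]=\F_p[x_1,\dots,x_d]\big/\big(x_1^{p^2},\dots,x_d^{p^2}\big)
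\]
has a basis consisting of the monomials $x^k$ with
$k\in Q=\{0,\dots,p^2-1\}^d$. Order $\N^d$ by the degree $|k|=\sum_ik_i$,
breaking ties lexicographically. For $f\ne0$, let $\nu(f)$ be the least
exponent occurring in $f$. For $A\subseteq G_d$, let $\nu(A)$ be the set of
values of $\nu$ on the nonzero elements of the linear span of $A$.

\begin{lemma}\label{lemma:initial}
Let $A$ and $B$ be transversals in $G_d$.
\begin{enumerate}
\item The set $\nu(A)$ has $p^d$ elements and lies in
$\Delta=\{k\in\N^d:|k|\le d(p-1)\}$.
\item It is closed under replacing a coordinate by zero.
\item We have $|A+B|\ge\big|\big(\nu(A)+\nu(B)\big)\cap Q\big|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gaussian elimination, $|\nu(S)|=|S|$ for every $S\subseteq G_d$. The
quotient of $\F_p[G_d]$ by $(x_1^p,\dots,x_d^p)$ is $\F_p[V]$, and the span of
$A$ maps isomorphically onto it. Thus every nonzero element of this span
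involves a monomial whose exponents are all less than $p$, which proves (1).

For (2), let $f$ lie in the span of $A$, with $\nu(f)=k$. Let $\partial$ be the
Hasse derivative of order $k_i$ in the $i$th variable. For $0\le n<p^2$, it
sends $x_i^n$ to $\binom{n}{k_i}x_i^{n-k_i}$ and $X_i^n$ to
$\binom{n}{k_i}X_i^{n-k_i}$. The operator $X_i^{k_i}\partial$ multiplies each
group element by a scalar, so it preserves the span of $A$. Moreover,
$\nu(X_i^{k_i}\partial f)$ is $k$ with its $i$th coordinate replaced by zero.

Finally, if $f$ and $g$ lie in the spans of $A$ and $B$, then $fg$ lies in the
span of $A+B$. When $\nu(f)+\nu(g)\in Q$, we have $\nu(fg)=\nu(f)+\nu(g)$, and
(3) follows.
\end{proof}

We also need two facts about sumsets in $\N^d$, which we combine as Green and
Tao do in \cite[Section~2]{GT}. A \emph{down-set} is a subset of $\N^d$ that is
closed under decreasing coordinates. Note that a sum of down-sets is a
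down-set.

\begin{lemma}\label{lemma:bm}
Let $D$ and $E$ be nonempty subsets of $\Delta$.
\begin{enumerate}
\item We have $|D+E+\{0,1\}^d|\ge2^d\sqrt{|D||E|}$.
\item There are down-sets in $\Delta$ of sizes $|D|$ and $|E|$ whose sumset has
at most $|D+E|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the Brunn--Minkowski inequality to $D+[0,1]^d$ and $E+[0,1]^d$.
For (2), choose a coordinate axis. On each line parallel to it, replace the
points of $D$ by an initial segment of the same size, and do likewise for $E$.
The sumset does not grow, because $|X+Y|\ge|X|+|Y|-1$ for nonempty finite
$X,Y\subset\Z$. Each step that changes a set lowers its total degree, so
repeating this process leads to down-sets.
\end{proof}

\subsection{Fixed rank}

To prove \eqref{eq:fixed} we may assume that $p\ge2d$, by enlarging $C_d$. Then
$\Delta+\Delta\subseteq Q$. By Lemmas~\ref{lemma:initial} and~\ref{lemma:bm},
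there are down-sets $D,E\subseteq\Delta$ of size $p^d$ such that $S=D+E$ has at
most $|A+B|$ elements.

The set $S+\{0,1\}^d$ has at least $(2p)^d$ elements. Those with no zero
coordinate lie in $S+(1,\dots,1)$, because $S$ is a down-set. At most
$d(2dp)^{d-1}$ have a zero coordinate, since all their coordinates are less
than $2dp$. This proves \eqref{eq:fixed}.

One consequence is an exact result on carries. It is sharp for the usual digits
$\{0,\dots,p-1\}^d$.

\begin{corollary}
If $p>C_d$, then for every section $s\colon V\to G_d$ the carries
$s(x)+s(y)-s(x+y)$ take at least $2^d$ distinct values.
\end{corollary}

\begin{proof}
If there are $n$ values, then $T+T$ is covered by $n$ translates of $T=s(V)$.
Hence $n\ge2^d-C_d/p>2^d-1$.
\end{proof}

\subsection{Uniformity in the rank}

To prove \eqref{eq:uniform} we may assume that $p$ exceeds a large absolute
constant, by enlarging $C$.

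We first remove the large coordinates. In each element of $\nu(A)$, replace
every coordinate that is at least $p^2/2$ by zero, and call the resulting set
$D$. By Lemma~\ref{lemma:initial}, $D\subseteq\nu(A)$. The deleted entries form
a vector in $\Delta$ whose coordinates are all zero or at least $p^2/2$. If we
weight each vector $k$ by $\lambda^{|k|}$ with $\lambda=p^{-6/p^2}$, we see
that the number of such vectors is at most
\[
\lambda^{-dp}\bigg(1+\frac{\lambda^{p^2/2}}{1-\lambda}\bigg)^d
\le p^{6d/p}\Big(1+\frac1p\Big)^d\le p^{7d/p}.
\]
Thus $|D|\ge p^{(1-7/p)d}\ge(p/2)^d$. Define $E$ from $\nu(B)$ in the same way.
Then $D+E\subseteq Q$, so $|A+B|\ge|D+E|$. By Lemma~\ref{lemma:bm}, we can
replace $D$ and $E$ with down-sets in $\Delta$ of the same sizes and retain
this inequality.

Next we discard the elements with many small coordinates. Define $\theta$ by
$p^\theta=12e$, and let $\rho(k)$ be the number of coordinates of $k$ that
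equal $0$ or $1$. We have
\[
\sum_{k\in\N^d}e^{-|k|/p}p^{\rho(k)}\le(3p)^d,
\]
so at most $e^d(3p)^dp^{-\theta d}=(p/4)^d$ elements of $\Delta$ satisfy
$\rho(k)>\theta d$. The set $D'=\{k\in D:\rho(k)\le\theta d\}$ therefore
contains at least half of $D$.

Let $Y=D'+E+\{0,1\}^d$. Subtracting $1$ from every positive coordinate maps $Y$
into the down-set $D+E$. Each $y\in Y$ has $\rho(y)\le\theta d$, so this map is
at most $2^{\theta d}$-to-one. By Lemma~\ref{lemma:bm},
\[
|A+B|\ge2^{-\theta d}|Y|\ge\frac1{\sqrt2}\big(2^{1-\theta}p^{1-7/p}\big)^d.
\]
Applying this inequality to the transversals $A^n$ and $B^n$ in $G_{nd}$ and
letting $n\to\infty$ removes the factor $1/\sqrt2$. Since
$\theta=O(1/\log p)$, we obtain \eqref{eq:uniform}, and the proof of
Theorem~\ref{theorem:higher} is complete.

\section{Open questions}

The main remaining question is whether $\delta(G_d,pG_d)=(2p-1)^d$ for all $d$.
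The argument of Section~\ref{section:higher} cannot show this as it stands,
even when $d=2$. A large triangular down-set $D$ has
$|D+D|=4|D|-3\sqrt{2|D|}+O(1)$, which is smaller than for a square of the same
size. Is there an analogue of Lemma~\ref{lemma:area} that limits the number of
fibers with fewer than $2^d$ elements?

Our proof in rank two uses the fact that the differences come from a single
transversal. Does $|A+B|\ge(2p-1)^2$ hold for every pair of transversals?

Finally, we have used the primality of $p$ throughout. Does every transversal
for $nG$ in $G=(\Z/n^2\Z)^2$ have at least $(2n-1)^2$ differences when $n$ is
composite?

\end{document}
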